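\documentclass[aps,pre,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Old Habits Die Hard: Almost Sure Self-Trapping on Arbitrary Choice Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An agent who values a choice more for having made it before may end up never changing it. Moran, Fosset, Luzzati, Bouchaud and Benzaquen modelled this by logit dynamics with a memory kernel $C(1+t)^{-\gamma}$. In mean field, with equal utilities $U_0$, they found that a choice is kept forever with positive probability when $\gamma<1$, or when $\gamma=1$ and $\beta CU_0>1$. We prove that on every connected graph of bounded degree, trapping has probability one under this condition and probability zero otherwise. The threshold therefore does not depend on the topology, and neither does the super-aging exponent. For $\gamma=1$ and independent bounded utilities on an infinite graph, the threshold is $1/(CU_{\max})$. Two features of the mean-field picture change. The phase below the threshold is not ergodic on any finite graph, and the critical trapping time has tail exponent $e^{-\gamma_{\rm E}}\approx0.56$, with $\gamma_{\rm E}$ Euler's constant, in place of Zipf's exponent $1$.
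\end{abstract}

\maketitle

\section{Introduction}

People often repeat a decision for no better reason than having taken it before. Discrete choice models capture this by letting the perceived utility of an option grow with its past use, a mechanism invoked to explain customer loyalty and habit formation \cite{KV,Bouchaud}. One would like to know whether such an agent merely changes their mind slowly, or at some point stops changing it altogether.

Moran et al.\ \cite{Moran} posed this question for an agent who moves on a graph of choices and whose memory fades as a power law. They computed the probability of never leaving a choice in a mean-field limit, where no choice is ever revisited, and found a transition when memory decays as $1/t$. Their simulations gave an apparent threshold that varies with the graph. They could not decide whether the order parameter jumps in one dimension, and they left unequal utilities open. All these questions involve revisits, which the mean-field computation leaves out.

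Almost sure localization is known for several reinforced processes whose memory does not fade (see \cite{Pemantle} for a review). Examples are the vertex-reinforced walk on $\mathbb Z$ \cite{Tarres}, walks with super-linear reinforcement \cite{CT}, and strongly reinforced jump processes on complete and bounded-degree graphs \cite{RN,CN}. In these models the weight of a site or edge depends only on its accumulated use, and never decreases. At the other extreme, senile walks \cite{HS} remember only their current run and have a renewal structure, as does the mean-field limit of \cite{Moran}. Neither property holds here. A site may be the best of its neighbourhood today and still be overtaken by a neighbour whose utility is made of older memories, which fade more slowly.

After recalling the model and stating our results, we show that such situations are rare. The main tool is a maximum principle for the memory kernel, which traces each of them back to an improbable stretch of the trajectory. This gives the trapping threshold on all graphs of bounded degree. We then treat unequal utilities, condensation below the threshold, and aging.

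\section{The Model}

Let $\mathcal G$ be a connected graph, finite or infinite, without loops, with at least two sites and with degrees at most $d$. Each site has an intrinsic utility $U_0(x)\in[U_{\min},U_{\max}]\subset(0,\infty)$. The agent's choice at time $t$ is $X_t$, with $X_0$ given, and $\F_t$ denotes the history up to $t$. As in \cite{Moran}, the perceived utility is
\begin{equation}
U(x,t)=U_0(x)\Big(1+\sum_{s=0}^t\phi(t-s)\one_{X_s=x}\Big),\qquad \phi(t)=\frac{C}{(1+t)^\gamma},
\end{equation}
with $C>0$ and $\gamma\ge0$. Given an intensity of choice $\beta>0$, we write
\[
V_x(t)=\beta U(x,t),\qquad a_x=\beta U_0(x),\qquad b_x=Ca_x,\qquad \Phi(t)=\sum_{s=0}^t\phi(s),\quad\Phi(-1)=0,
\]
and $a_-=\beta U_{\min}$, $a_+=\beta U_{\max}$, $b_+=Ca_+$. From $X_t=x$, the agent moves to the neighbour $y\sim x$ with probability
\begin{equation}\label{rule}
\frac1{\deg x}\,\frac{1}{1+e^{V_x(t)-V_y(t)}},
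\end{equation}
and otherwise stays at $x$. This probability is at least $e^{-V_x(t)}/(2d)$, and it is at least $1/(2d)$ if $V_y(t)\ge V_x(t)$.

Since $\phi$ is non-increasing, the old terms of $V_y$ lose at most $a_y\sum_j[\phi(j)-\phi(j+u)]\le a_y\Phi(u-1)$ in $u$ steps. The new terms add at most $a_y\Phi(u-1)$. Hence utilities vary slowly, and occupying a site never lowers its utility:
\begin{equation}\label{slow}
|V_y(t+u)-V_y(t)|\le a_+\Phi(u),\qquad V_{X_{t+1}}(t+1)\ge V_{X_{t+1}}(t).
\end{equation}

We use two theorems of L\'evy \cite{Williams}. The \emph{zero--one law} says that $\PP(B|\F_t)\to\one_B$ almost surely for $B\in\F_\infty$. The \emph{conditional Borel--Cantelli lemma} says that if $E_t\in\F_{t+1}$, then infinitely many $E_t$ occur almost surely on the event $\sum_t\PP(E_t|\F_t)=\infty$.

\section{Trapping \& Condensation of Choices}

Let $p_x(T)$ be the fraction of the times $1,\dots,T$ spent at $x$. The order parameter of \cite{Moran} is $h=\sum_xp_x(T)^2$. The agent is \emph{trapped} if $X_t$ is eventually constant, and \emph{condenses} on $x$ if $p_x(T)\to1$. Trapping implies condensation, and condensation implies $h\to1$.

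\begin{theorem}\label{thm:main}
If $\gamma<1$, or if $\gamma=1$ and $\beta CU_{\min}>1$, the agent is almost surely trapped. If $\gamma>1$, or if $\gamma=1$ and $\beta CU_{\max}\le1$, the agent is almost surely not trapped.
\end{theorem}

For equal utilities and $\gamma=1$, the threshold is thus $\beta_c^\star=1/(CU_0)$ on every graph. Above it $h\to1$, on the one-dimensional chain in particular. The estimate of the threshold in \cite{Moran} comes from the variance of $h$ at finite $T$. Its dependence on the graph must therefore be a finite-time effect, or reflect something other than permanent trapping.

Unequal utilities leave an intermediate range of $\beta$. For $\gamma=1$, call a site \emph{sticky} if $b_x>1$.

\begin{theorem}\label{thm:land}
Let $\gamma=1$.

(a) A site is the agent's final choice with positive probability if and only if it is sticky. Almost surely, an agent who is not trapped either visits every site infinitely often or visits each site finitely often.

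(b) Let $\mathcal G$ be infinite and let the $U_0(x)$ be independent and identically distributed, with $U_{\max}$ the top of their support. For almost every landscape, the probability of trapping is $1$ if $\beta CU_{\max}>1$ and $0$ otherwise.
\end{theorem}

An agent who is never trapped may still condense.

\begin{theorem}\label{thm:cond}
Let $\gamma=1$, let $\mathcal G$ be finite and let $\beta>0$.

(a) If $b_z<1$ for all sites $z$ at distance at least $2$ from $x$, the agent condenses on $x$ with positive probability. This applies to every $x$ when $\beta CU_{\max}<1$.

(b) If $\mathcal G$ is fully connected, the agent condenses almost surely, and each site is selected with positive probability.
\end{theorem}

\section{Beyond Mean Field}

\subsection*{Short Term Memory}

The second half of Theorem~\ref{thm:main} is simple. The series $\sum_ne^{-a_x\Phi(n)}$ diverges exactly when $\gamma>1$, or when $\gamma=1$ and $b_x\le1$. It is then enough to apply the following lemma.

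\begin{lemma}\label{lem:leak}
Suppose that $\sum_ne^{-a_x\Phi(n)}=\infty$. Almost surely, if $x$ is visited infinitely often, so is each of its neighbours.
\end{lemma}

\begin{proof}
At the $(n+1)$th visit to $x$ we have $V_x\le a_x(1+\Phi(n))$. By \eqref{rule}, the conditional probabilities of stepping to a given neighbour have an infinite sum. The conditional Borel--Cantelli lemma concludes.
\end{proof}

\subsection*{Long Term Memory}

From now on $\gamma\le1$. The utility that site $y$ inherits at time $t+u$ from the history up to $t$ is
\begin{equation}
H_y(t,u)=a_y+a_y\sum_{s=0}^t\phi(t+u-s)\one_{X_s=y}\ \le\ V_y(t).
\end{equation}
We call the time $t$ \emph{$(K,\eps)$-secure} if, with $x=X_t$,
\begin{equation}\label{secure}
H_y(t,u)-H_x(t,u)\le K+\eps\Phi(u)\qquad\text{for all }y\sim x\text{ and all }u\ge0 .
\end{equation}
This event belongs to $\F_t$. If the agent then remains at $x$ until $t+u$, we have $V_x=H_x+a_x\Phi(u-1)$ and $V_y=H_y$ at that time. The next step is therefore a move with probability at most $q_u/(1+q_u)$, where
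\begin{equation}\label{qu}
q_u=\exp\big(K+\eps\Phi(u)-a_x\Phi(u-1)\big).
\end{equation}
So the agent stays forever with probability at least $\prod_u(1+q_u)^{-1}$. This is positive if $\gamma<1$ and $\eps<a_x$, or if $\gamma=1$ and $b_x-C\eps>1$.

The main step is to show that most times are secure.

\begin{proposition}\label{prop:typ}
For all $\eps,\rho>0$ there is a $K$ such that
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\PP\big(t\text{ is not }(K,\eps)\text{-secure}\big)\le\rho .
\]
\end{proposition}

The proof takes three lemmas. The first belongs with the sign-preserving properties of convolution kernels studied for Volterra equations, see e.g.\ \cite{Alfonsi}. It uses only that $\phi$ is non-increasing and log-convex.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $n\ge t$, let $\xi_0,\dots,\xi_t$ be real numbers, and put $Q(j)=\sum_{s=0}^j\phi(n-s)\xi_s$ for $-1\le j\le t$, with $Q(-1)=0$. If $Q$ attains its maximum at $r\ge0$, then
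\begin{equation}\label{maxp}
\sum_{s=0}^r\phi(r-s)\xi_s\ge Q(t),\qquad\text{and}\qquad\sum_{s=r+1}^{r'}\xi_s\le0\quad\text{for }r<r'\le t .
\end{equation}
\end{lemma}

\begin{proof}
The ratio $\kappa_s=\phi(r-s)/\phi(n-s)$ is at least $1$ and is non-decreasing in $s\le r$. Summing by parts,
\[
\sum_{s=0}^r\phi(r-s)\xi_s=\kappa_0Q(r)+\sum_{s=1}^r(\kappa_s-\kappa_{s-1})\,[Q(r)-Q(s-1)]\ge Q(r)\ge Q(t),
\]
because $Q(r)\ge Q(-1)=0$. Likewise $w_s=1/\phi(n-s)$ is non-increasing in $s$, so
\[
\sum_{s=r+1}^{r'}\xi_s=w_{r'}[Q(r')-Q(r)]+\sum_{s=r+1}^{r'-1}(w_s-w_{s+1})[Q(s)-Q(r)]\le0.\qedhere
\]
\end{proof}

Fix $\eps>0$, put $\delta=\eps/(2a_+)$, and let $g>0$. A time $s$ is a \emph{lagging visit} for the ordered pair of neighbours $(x,y)$ if $X_s=x$ and $V_y(s)-V_x(s)\ge g$. A window of $k$ consecutive times is \emph{bad} if it contains at least $\delta k$ lagging visits for one and the same pair. We write $k(v)=\lceil\ln^2v\rceil$.

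The next lemma holds for every trajectory. It says that a time which is not secure has a cause in the past, and that a more remote cause must have lasted longer.

\begin{lemma}\label{lem:cause}
There is a $v_1$, independent of $g$, with the following property. Let $v_0\ge v_1$ and $K=a_++g+2a_+\Phi(v_0)$. If $t$ is not $(K,\eps)$-secure, then either $t$ is a lagging visit, or the window $(t-v,\,t-v+k(v)]$ is bad for some $v\in[v_0,t]$.
\end{lemma}

\begin{proof}
Define
\[
\eta(j)=\frac\eps2\Big(1+\frac1{\sqrt{\ln(j+e)}}\Big),\qquad G(v)=\Phi(\lfloor\sqrt v\rfloor)\,\big[\eta(\lfloor\sqrt v\rfloor)-\eta(v)\big]\ge0 .
\]
The function $\eta$ decreases from $\eps$ to $\eps/2$. For large $v$, $G(v)$ is of order $\Phi(\lfloor\sqrt v\rfloor)/\sqrt{\ln v}$. If $\gamma=1$, this is of order $\sqrt{\ln v}$, whereas $\Phi(k(v))=O(\ln\ln v)$. If $\gamma<1$, it exceeds a positive power of $v$, whereas $\Phi(k(v))=O(\ln^2v)$. We may thus choose $v_1$ so that $k(v)\le v$ and $G(v)\ge2a_+\Phi(k(v))$ for all $v\ge v_1$.

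Suppose that \eqref{secure} fails for $y$ and $u$. Write $H=H_y(t,u)-H_x(t,u)$ and $D(s)=V_y(s)-V_x(s)$. Apply Lemma~\ref{lem:max} with $n=t+u$ and
\[
\xi_s=a_y\one_{X_s=y}-a_x\one_{X_s=x}+\eta(t-s).
\]
Here $Q(t)=H-(a_y-a_x)+\sum_{j=0}^t\phi(j+u)\eta(j)$, which is positive because $H>K\ge a_+$. So the maximum of $Q$ is attained at some $r\ge0$. With $v=t-r$, the first inequality in \eqref{maxp} gives
\begin{align*}
D(r)&\ge H+\sum_{j=0}^t\phi(j+u)\eta(j)-\sum_{j=0}^r\phi(j)\eta(j+v)\\
&\ge H-\sum_{j=0}^t[\phi(j)-\phi(j+u)]\,\eta(j)+\sum_{j=0}^t\phi(j)\,[\eta(j)-\eta(j+v)].
\end{align*}
On the last line, the first sum is at most $\eps\Phi(u)$. The second has non-negative terms, and those with $j\le\sqrt v$ add up to at least $G(v)$. Therefore
\begin{equation}
D(r)>K+G(v).
\end{equation}

If $v<v_0$, then \eqref{slow} gives $D(t)\ge K-2a_+\Phi(v_0)\ge g$, and $t$ is a lagging visit.

If $v\ge v_0$, put $k=k(v)$. By \eqref{slow}, $D(s)\ge K+G(v)-2a_+\Phi(k)\ge g$ throughout $(r,r+k]$. By the second inequality in \eqref{maxp}, the number of visits to $x$ in this window is at least $\eps k/(2a_x)\ge\delta k$. The window is therefore bad.
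\end{proof}

It remains to see that both causes are improbable, whatever the earlier history.

\begin{lemma}\label{lem:rare}
(a) Given $\F_r$, the expected number of times in $(r,r+n]$ that are lagging visits for some pair is at most $(2d/g)\,[\,n+a_++a_+\Phi(r+n+1)\,]$.

(b) There are $g_0,k_0,c_0>0$ such that, for $g\ge g_0$, $k\ge k_0$ and all $r$,
\[
\PP\big((r,r+k]\text{ is bad}\,\big|\,\F_r\big)\le e^{-c_0k}.
\]
\end{lemma}

\begin{proof}
(a) Let $Y(s)=V_{X_s}(s)$. By \eqref{rule} and \eqref{slow}, the conditional mean of $Y(s+1)-Y(s)$ is at least the average over $y\sim X_s$ of $D_y/(1+e^{-D_y})$, where $D_y=V_y(s)-Y(s)$. Each term is at least $-1$, and a term with $D_y\ge g$ is at least $g/2$. The conditional mean is thus at least $-1$, and at least $g/(2d)-1$ at a lagging visit. Sum over $s$ and use $0\le Y(s)\le a_+(1+\Phi(s))$.

(b) Choose an integer $m\ge16d/\delta$, then $g'>0$ with $me^{-g'}\le\delta/8$, and put $g_0=mg'+a_+\Phi(m)+1$. Call the step from $s$ to $s+1$ a \emph{fall} if $V_{X_{s+1}}(s)\le Y(s)-g'$. Its conditional probability is at most $e^{-g'}$.

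Fix a pair $(x,y)$ and a block of $m$ consecutive times, and condition on the history at the start of the block. Each lagging visit is followed by a step to $y$ with probability at least $1/(2d)$. Hence the expected number of lagging visits in the block, up to and including the first one followed by such a step, is at most $2d$.

Suppose that this step is taken from time $s$ and that the block contains no fall. By \eqref{slow}, at all later times $s'$ of the block,
\[
Y(s')\ge V_y(s)-mg'>V_y(s)-g+a_+\Phi(m)\ge V_x(s').
\]
The agent therefore does not return to $x$ within the block. It follows that the block contains on average at most $2d+m^2e^{-g'}\le\delta m/4$ lagging visits for $(x,y)$.

For $k\ge m$, cover $[s,s+k)$ by at most $2k/m$ blocks. Their counts lie in $[0,m]$, and their conditional means add up to at most $\delta k/2$. By the Azuma--Hoeffding inequality, given $\F_s$, the total reaches $\delta k$ with probability at most $e^{-\delta^2k/(4m)}$.

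Finally, if $(r,r+k]$ is bad for $(x,y)$, this event occurs with $s$ the first visit to $x$ in the window. There are $k$ possible values of $s$ and at most $d$ neighbours of $X_s$. The probability of a bad window is thus at most $dk\,e^{-\delta^2k/(4m)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typ}]
Take $g\ge g_0$ and then $v_0\ge v_1$, with $k(v_0)\ge k_0$, so large that
\begin{equation}\label{choice}
\frac{2d}{g}(1+b_+)\le\frac\rho2,\qquad\sum_{v\ge v_0}e^{-c_0k(v)}\le\frac\rho2 .
\end{equation}
Let $K$ be as in Lemma~\ref{lem:cause}. Since $\Phi(n)\le C(n+1)$, Lemma~\ref{lem:rare} shows that each alternative in Lemma~\ref{lem:cause} contributes at most $\rho/2$ to the upper limit.
\end{proof}

\begin{corollary}\label{cor}
Let $B\in\F_\infty$ and let $S$ be a set of sites. Suppose that for some $\eps>0$ and every $K$ there is a $c>0$ such that $\PP(B|\F_t)\ge c$ whenever $t$ is $(K,\eps)$-secure and $X_t\in S$. Then
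\[
\frac1n\sum_{t=1}^n\PP(B^c,\,X_t\in S)\to0 .
\]
In particular $\PP(B)=1$ if $S$ contains all sites.
\end{corollary}

\begin{proof}
On $B^c$ the zero--one law gives $\PP(B|\F_t)\to0$, so only finitely many secure times have $X_t\in S$. Hence $\PP(B^c,\ X_t\in S,\ t\text{ secure})\to0$. By Proposition~\ref{prop:typ}, the other times contribute at most $\rho$, which is arbitrary.
\end{proof}

Let $B$ be the event of trapping. Under the hypothesis of the first half of Theorem~\ref{thm:main}, choose $\eps<a_-$, with $C(a_--\eps)>1$ if $\gamma=1$. By \eqref{qu}, Corollary~\ref{cor} applies with $S$ the set of all sites. This completes the proof of Theorem~\ref{thm:main}.

\section{Unequal Utilities}

We now prove Theorem~\ref{thm:land}. Here $\gamma=1$, and $B$ is still the event of trapping.

\begin{proof}[Proof of (a)]
The agent can reach any given site at some fixed time $t$. That time is secure with $K=a_+(1+\Phi(t))$ and any $\eps$. By \eqref{qu}, a sticky site is then kept forever with positive probability. By Lemma~\ref{lem:leak}, no other site can be kept forever.

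For the second claim we show that, almost surely on $B^c$, the neighbours of a site $z$ visited infinitely often are also visited infinitely often. Lemma~\ref{lem:leak} covers non-sticky sites, so let $z$ be sticky. Corollary~\ref{cor} with $S=\{z\}$ gives $\one_{B^c}\,p_z(n)\to0$ in mean. Hence $\liminf_np_z(n)=0$ almost surely on $B^c$. By \eqref{rule} and the conditional Borel--Cantelli lemma, it suffices to deduce that
\begin{equation}\label{Jz}
\sum_{t:\,X_t=z}e^{-V_z(t)}=\infty .
\end{equation}

We argue as in Riesz's rising sun lemma. Put $\lambda=1/b_z<1$ and $R(r)=\sum_{s=0}^r(\lambda-\one_{X_s=z})$. Call $r\ge0$ a \emph{record} if $R(r)\ge R(r')$ for all $-1\le r'\le r$. The running maximum of $R$ increases only at records, and by at most $\lambda$ each time. So $[0,n]$ contains at least $R(n)/\lambda$ records. Records therefore have upper density $1$, and the sum of $1/(r+1)$ over them diverges.

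The agent is not at $z$ at a record, and a record is followed either by another record or by a visit to $z$. The records thus form finite runs $\{t-L,\dots,t-1\}$ with $X_t=z$. Because $t-L$ is a record, the frequency of $z$ is at most $\lambda$ in every window ending at $t-L$. Summing by parts,
\[
V_z(t)\le a_z+b_z+b_z\lambda\sum_{j=L+1}^{t+1}\frac1j\le a_z+b_z+\ln\frac{t+1}{L}.
\]
Each run therefore contributes at least a constant times $L/(t+1)$ to \eqref{Jz}. If $L>(t+1)/2$ for infinitely many runs, we are done. Otherwise, for all but finitely many runs, $L/(t+1)$ is at least half the sum of $1/(r+1)$ over the run, and \eqref{Jz} again follows.
\end{proof}

\begin{proof}[Proof of (b)]
If $\beta CU_{\max}\le1$, use Theorem~\ref{thm:main}. Otherwise pick $b_0>1$ with $\PP(b_x\ge b_0)>0$. By (a), an agent who is not trapped visits infinitely many sites. We exclude this by an argument on fresh territory that is standard for reinforced walks \cite{Pemantle}.

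Work under the joint law of landscape and trajectory. Let $\mathcal H_t$ be generated by the path up to $t$ and by the utilities of the sites within distance $1$ of it. For $w$ at distance at least $3$ from $X_0$, let $\sigma_w$ be the first time at which the agent is at distance $2$ from $w$.

On $\{\sigma_w=t\}$, the utility $U_0(w)$ has played no role so far, and it keeps its original law given $\mathcal H_t$. Moreover, no site within distance $2$ of $w$ was visited before $t$. Whatever the utilities, the agent then reaches $w$ in two steps with probability at least $[e^{-a_+(1+C)}/(2d)]^2$. The arrival time is secure with $K=a_+(1+C)$. Restricting to $b_w\ge b_0$ and using \eqref{qu}, we get $\PP(B|\mathcal H_t)\ge c$ on $\{\sigma_w=t\}$, for a constant $c>0$.

If infinitely many sites are visited, there are infinitely many distinct finite times $\sigma_w$, since at most $d^2$ sites share the same one. The zero--one law then forces $B$ to occur. Hence $\PP(B)=1$, and Fubini's theorem gives the claim for almost every landscape.
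\end{proof}

\section{Condensation without Trapping}

Below the threshold the agent leaves any site again and again, but may return quickly enough to spend almost all the time there. A similar distinction between condensation and confinement was observed numerically for vertex-reinforced walks on trees \cite{KJ}.

Let $\gamma=1$ and let $\mathcal G$ have $N$ sites. Fix $x$ and let $Z$ be the set of sites at distance at least $2$ from it. Put $b_*=\max_{z\in Z}b_z$, with $b_*=0$ if $Z$ is empty, and take $\eps=a_-/4$.

\begin{lemma}\label{lem:cond}
Suppose that $b_*<1$. For every $K$ there is a $c>0$ such that $\PP(p_x(T)\to1\,|\,\F_t)\ge c$ whenever $X_t=x$, the time $t$ is $(K,\eps)$-secure, and $V_z(t)\le K$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Constants below may depend on $K$ and on the model, but not on $t$ or on the history. Call $j\ge1$ an \emph{absence} if $X_{t+j}\ne x$, and put
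\[
\Delta(u)=\sum_{j=1}^u\frac{\one_{X_{t+j}\ne x}}{u-j+1}.
\]
Separating inherited terms from new ones, we have for $y\sim x$ and $u\ge1$
\begin{equation}\label{fields}
V_y(t+u)-V_x(t+u)\le-\tfrac34b_x\ln u+2b_+\Delta(u)+O(1),\qquad\sum_{z\in Z}V_z(t+u)\le b_*\Delta(u)+O(1).
\end{equation}
Choose $\theta\in(0,1/4)$ with $8\theta\max(1,b_+)\le b_x$. Let $\zeta$ be the first $u\ge1$ such that the window $W_u=(u-u^{2\theta},u]$ contains more than $u^\theta$ absences.

\emph{Step 1: bounds before $\zeta$.} Let $u<\zeta$. Covering by windows $W_{u'}$ shows that $(u-m,u]$ contains $O(mu^{-\theta})$ absences for $u^{2\theta}\le m\le u/2$. Summing over dyadic intervals gives $O(u^{1-\theta})$ absences in $[1,u]$, so the same bound holds up to $m=u$. Absences before $W_u$ therefore contribute $O(u^{-\theta}\ln u)$ to $\Delta(u)$. Those in $W_u$ contribute at most $1+\theta\ln u$. Thus $\Delta(u)\le\theta\ln u+O(1)$, and \eqref{fields} has two consequences.

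First, $V_y-V_x\le-\frac12b_x\ln u+O(1)$ for $y\sim x$. An agent at $x$ departs with probability $O(u^{-b_x/2})$.

Second, an agent away from $x$ returns within $N$ steps with probability at least $c_1u^{-b_*\theta}$, for some $c_1>0$. Indeed, consider a shortest path to $x$. By \eqref{slow}, utilities change by $O(1)$ while the agent follows it. All steps but the last start from distinct sites of $Z$, and together they have probability at least a constant times $\exp(-\sum_{z\in Z}V_z)$. The last step has probability bounded below, since $V_y-V_x$ is bounded above.

\emph{Step 2: $\zeta$ is infinite with positive probability.} Fix an integer $M\ge8/b_x$. If $\zeta=u$, then $W_u$ contains either $M$ departures from $x$ or a run of more than $u^\theta/M$ consecutive absences. All the steps involved start before $\zeta$. For large $u$, Step 1 gives
\[
\PP(\zeta=u\,|\,\F_t)\le O\big(u^{(2\theta-b_x/2)M}\big)+O(u^{2\theta})\,\big(1-c_1u^{-b_*\theta}\big)^{u^\theta/(MN)-2}=O(u^{-2}),
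\]
where we used $b_*<1$.

This bound rests only on estimates conditional on the history. It therefore holds, with the same constants, given that the agent stays at $x$ for the first $u_0$ steps, in which case $\zeta>u_0$. Choose $u_0$ so that the sum of the bound over $u>u_0$ is at most $1/2$. By \eqref{qu}, the probability of staying for $u_0$ steps is bounded below. So is the probability that $\zeta=\infty$. On that event there are $O(u^{1-\theta})$ absences up to $u$, and $p_x(T)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
For (a), let the agent reach $x$ at a fixed time $t$, and apply Lemma~\ref{lem:cond} with $K=a_+(1+\Phi(t))$. On a fully connected graph $Z$ is empty for every $x$, so (a) applies to all sites. Lemma~\ref{lem:cond} then holds at every secure time, and Corollary~\ref{cor}, with $B$ the event of condensation, gives $\PP(B)=1$.
\end{proof}

With equal utilities and $0<\beta<\beta_c^\star$, the time averages on a finite graph thus have no deterministic limit. The ergodic regime of \cite{Moran} requires taking $N\to\infty$ before $T\to\infty$.

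\section{Aging}

In this section $\gamma=1$, all utilities are equal, and $b=\beta CU_0=\beta/\beta_c^\star$. We use the expansion
\begin{equation}\label{euler}
\beta U_0\Phi(t)=b\,[\ln(t+1)+\gamma_{\rm E}]+O(1/t).
\end{equation}

\subsection*{The Trapped Phase}

Let $T_*$ be the time of the agent's last change, the analogue of the attraction time of strongly reinforced walks \cite{CL}. Let $\mathcal P(t,T)=\PP(X_T=\dots=X_{T+t}\,|\,\F_T)$.

\begin{theorem}\label{thm:aging}
If $b>1$, then $\PP(T_*>T)=T^{1-b+o(1)}$ as $T\to\infty$. Moreover, almost surely and uniformly in $t\ge1$,
\begin{equation}\label{aging}
1-\mathcal P(t,T)\sim\frac{e^{-b\gamma_{\rm E}}}{b-1}\Big[T^{1-b}-(T+t)^{1-b}\Big].
\end{equation}
\end{theorem}

For $t\ll T$, the right-hand side is asymptotic to $e^{-b\gamma_{\rm E}}\,t/T^{b}$. This is the super-aging scaling of \cite{Moran}, now valid on every graph.

\begin{proof}
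By Theorem~\ref{thm:main}, $T_*$ is finite. At times $s\to\infty$ in the final sojourn, $V_x(s)-V_y(s)=\beta U_0\Phi(s)+o(1)$ for all neighbours $y$ of the final choice $x$. By \eqref{euler}, the probability of leaving at time $s$ is asymptotic to $e^{-b\gamma_{\rm E}}s^{-b}$. These probabilities are summable, and \eqref{aging} follows.

For the lower bound on $\PP(T_*>T)$, note that the agent stays at $X_0$ until $T$ with probability bounded below. A later move then has probability of order $T^{1-b}$.

For the upper bound, fix $\eps$ with $b-C\eps>1$, and choose $g,v_0,K$ as in \eqref{choice} with $\rho=1/2$. Call a probability \emph{negligible} if it is smaller than every power of $1/T$. Put $\ell=\lfloor\sqrt T\rfloor$. Call $t$ \emph{locally secure} if it is not a lagging visit and none of the windows of Lemma~\ref{lem:cause} with $v_0\le v\le\ell$ is bad.

Let $r\le T$ and let $T$ be large. By Lemma~\ref{lem:rare}, given $\F_r$, a uniform time in $(r+\ell,r+2\ell]$ is locally secure with probability at least $1/2$. An interval of length $T^{2/3}$ contains of order $T^{1/6}$ disjoint blocks of length $2\ell$, so it lacks a locally secure time with negligible probability. Also, the probability that some window with $t\le T$ and $v>\ell$ is bad is at most $T^2e^{-c_0\ln^2\ell}$. By Lemma~\ref{lem:cause}, outside an event of negligible probability, every interval of length $T^{2/3}$ in $[0,T]$ contains a secure time.

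Now define successive \emph{attempts}. Each starts at the first secure time at or after the end of the previous one, and ends at the next move. By \eqref{qu}, given the past, an attempt never ends with probability at least some $c>0$. It has a finite length exceeding $u$ with probability at most $\sum_{j\ge u}q_j=O(u^{1-b+C\eps})$.

The probability that there are more than $n=\lceil\ln^2T\rceil$ attempts is thus negligible. Outside the negligible events, the attempts cover all of $[0,T]$ except $O(nT^{2/3})$ times. If $T_*>T$, all attempts started by time $T$ do end, so one of them has a finite length of at least $T/(2n)$. This has probability $O\big(n\,(T/n)^{1-b+C\eps}\big)$. Since $\eps$ is arbitrarily small, the upper bound follows.
\end{proof}

\subsection*{The Transition Point}

At $b=1$ the constant in \eqref{euler} cannot be dropped, because it multiplies an escape rate of order $1/t$ and so changes the exponent. On any graph, the probability of keeping the initial choice for $\tau$ steps is exactly
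\begin{equation}\label{tail}
P_>(\tau)=\prod_{t=0}^{\tau-1}\big[1+e^{-\beta U_0\Phi(t)}\big]^{-1}.
\end{equation}
By \eqref{euler}, $\ln[1+e^{-\beta U_0\Phi(t)}]=\mu/(t+1)+O(t^{-2})$, with $\mu=e^{-\gamma_{\rm E}}$. Hence, for some $A>0$,
\begin{equation}
P_>(\tau)\sim A\,\tau^{-\mu},\qquad\mu=0.561\ldots
\end{equation}
The Zipf tail $\tau^{-1}$ stated in \cite{Moran} comes from replacing $\beta U_0\Phi(t)$ by $\ln t$.

The difference affects the order parameter. On the fully connected graph, when $N\to\infty$ at fixed $T$, no site is revisited and the sojourns are independent with law \eqref{tail}. Then $\langle h\rangle$ is the probability that two independent uniform times in $[1,T]$ lie in the same sojourn.

For a renewal process with tail $A\tau^{-\mu}$, $0<\mu<1$, the Dynkin--Lamperti theorem \cite{Feller} states that the last renewal time before $t$, divided by $t$, converges in law to a Beta$(\mu,1-\mu)$ variable. This variable has mean $\mu$. Conditioning on the later of the two times, we obtain
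\begin{equation}
\lim_{T\to\infty}\lim_{N\to\infty}\langle h\rangle=1-e^{-\gamma_{\rm E}}=0.438\ldots\qquad(\beta=\beta_c^\star).
\end{equation}
The same limit is $0$ when sojourns have a finite mean, as for $b<1$. It is $1$ when they are infinite with positive probability, as for $b>1$.

\section{Conclusion}

For power-law memory and equal utilities, whether a habit becomes permanent is decided by the series $\sum_te^{-\beta U_0\Phi(t)}$ alone. Trapping is certain when it converges and impossible when it diverges, on every connected graph of bounded degree. In an independent random landscape on an infinite graph, the threshold is set by the top of the utility distribution. Table~\ref{tab} collects the results for equal utilities.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|c|}
\hline
& $\gamma=1,\ b<1$ & $\gamma=1,\ b=1$ & $\gamma=1,\ b>1$ & $\gamma<1$\\ \hline
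Probability of trapping, any graph & $0$ & $0$ & $1$ & $1$\\ \hline
Probability of condensation, any finite graph & $>0$ & not treated & $1$ & $1$\\ \hline
Probability of condensation, finite complete graph & $1$ & $1$ & $1$ & $1$\\ \hline
$\lim_T\lim_N\langle h\rangle$, complete graph & $0$ & $1-e^{-\gamma_{\rm E}}$ & $1$ & $1$\\ \hline
\end{tabular}
\caption{Long term memory with equal utilities, $b=\beta CU_0$. For $\gamma>1$ trapping has probability zero.}
\label{tab}
\end{table}

Some questions remain below the threshold. We expect condensation to be almost sure on all finite graphs, but we have proved this only for complete ones. The obstacle is the competition between distant sites of nearly equal utility, which secure times do not control. On the infinite chain we have shown that $h\to1$ above $\beta_c^\star$ and that the range is infinite at and below it, but the behaviour of $h$ there is still unknown. Graphs of unbounded degree and unbounded utilities are also outside our arguments.

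Finally, Lemma~\ref{lem:max} holds for every positive, non-increasing, log-convex kernel and does not involve the choice rule. It may help in studying other reinforced processes with fading memory, including models of interacting agents.

\end{document}
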